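# A short proof of the relaxation theorem for colliding dislocations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Patrizi and Valdinoci described how two or three alternating transition layers of the fractional Peierls–Nabarro equation relax after a collision. We give a short proof of all their main results, for every $s\in(0,1)$. Our barrier is a minimum of single fronts instead of a sum. For a nonlocal equation, taking a minimum produces an extra term, and this term is exactly the interaction force. The fronts of the barrier can cross each other, so one barrier works before, during and after the collision.

## 1. The theorem

Fix $s\in(0,1)$ and put
$$J(y)=|y|^{-1-2s},\qquad \mathcal I f(x)=\mathrm{PV}\!\int_{\mathbb R}(f(y)-f(x))J(x-y)\,dy .$$
Let $W\in C^{3,\alpha}(\mathbb R)$ be $1$-periodic, zero on $\mathbb Z$ and positive elsewhere, with $\beta:=W''(0)>0$. Let $\sigma(t,x)$ be bounded and Lipschitz. The *layer* $u$ is the solution of
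$$\mathcal Iu=W'(u),\qquad u'>0,\qquad u(-\infty)=0,\quad u(0)=\tfrac12,\quad u(+\infty)=1 .$$
Set $\gamma=(\int u'^2)^{-1}$ and $\mu=\beta/2$.

Let $N\in\{2,3\}$, $\zeta_i=(-1)^{i+1}$ and $x_1^0<\dots<x_N^0$. Let $v_\varepsilon$ solve
$$Pv:=\varepsilon v_t-\mathcal Iv+\varepsilon^{-2s}W'(v)-\sigma=0,$$
$$v(0,x)=\frac{\varepsilon^{2s}}\beta\sigma(0,x)+\sum_{i=1}^Nu\Big(\zeta_i\frac{x-x_i^0}\varepsilon\Big)-1 .$$
The associated particle system is
$$\dot x_i=\gamma\Big(\sum_{j\ne i}\zeta_i\zeta_j\frac{x_i-x_j}{2s|x_i-x_j|^{1+2s}}-\zeta_i\sigma(t,x_i)\Big),\qquad x_i(0)=x_i^0. \tag{1}$$

As in [PV16], we assume that the collision time $T_c$ is finite. That is, the particles are strictly ordered on $[0,T_c)$, and two neighbours have a common limit as $t\uparrow T_c$. The remaining particle, if any, also has a limit, because near $T_c$ its speed is bounded while it stays away from the collision point.

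When $\sigma\equiv0$ the assumption is automatic. In that case $x_1$ and $x_N$ are monotone, $\sum x_i$ is constant, and $\ell=x_N-x_1$ satisfies $\dot\ell\le-c\ell^{-2s}$.

For $N=3$, let $x_*=(x_1-x_2+x_3)(T_c)$. This is the position of the surviving particle.

**Theorem.** *For small $\varepsilon$ there are positive numbers $\varrho_\varepsilon\to0$ and times $T_\varepsilon^\pm\to T_c$ such that the following hold for all $x\in\mathbb R$.*

**(a)** *If $N=2$, then $v_\varepsilon(T^+_\varepsilon,x)\le\varrho_\varepsilon$.*

**(b)** *If $N=3$, then, with $y_\varepsilon=x_*-\varrho_\varepsilon$ and $z_\varepsilon=x_*+\varrho_\varepsilon$,*
$$v_\varepsilon(T_\varepsilon^+,x)\le u\Big(\frac{x-y_\varepsilon}\varepsilon\Big)+\varrho_\varepsilon,\qquad v_\varepsilon(T_\varepsilon^-,x)\ge u\Big(\frac{x-z_\varepsilon}\varepsilon\Big)-\varrho_\varepsilon .$$

*Suppose in addition that $\sigma\equiv0$, and put $q^\pm(t)=\varrho_\varepsilon\exp\big(-\mu(t-T^\pm_\varepsilon)/\varepsilon^{1+2s}\big)$.*

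**(c)** *If $N=2$, then $|v_\varepsilon(t,x)|\le q^+(t)$ for $t\ge T_\varepsilon^+$.*

**(d)** *If $N=3$, there is $K_\varepsilon=O(\varepsilon)$ such that*
$$v_\varepsilon(t,x)\le u\Big(\frac{x-y_\varepsilon+K_\varepsilon(\varrho_\varepsilon-q^+(t))}\varepsilon\Big)+q^+(t)\qquad(t\ge T_\varepsilon^+),$$
$$v_\varepsilon(t,x)\ge u\Big(\frac{x-z_\varepsilon-K_\varepsilon(\varrho_\varepsilon-q^-(t))}\varepsilon\Big)-q^-(t)\qquad(t\ge T_\varepsilon^-).$$

**(e)** *If $N=3$, there is $x_\varepsilon\in(y_\varepsilon-K_\varepsilon\varrho_\varepsilon,\,z_\varepsilon+K_\varepsilon\varrho_\varepsilon)$ such that $v_\varepsilon(t,x)\to u((x-x_\varepsilon)/\varepsilon)$ uniformly in $x$ as $t\to\infty$.*

Parts (a)–(e) contain, respectively, Theorems 1.1, 1.3, 1.2, 1.4 and Corollary 1.5 of [PV16]. That paper also assumes $\sigma_x$ to be Hölder continuous, and states (e) only along a sequence of times.

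### Previous proofs

The particle limit for equally oriented layers is due to González and Monneau [GM] for $s=1/2$, and to [DPV, DFV] for other $s$. Opposite orientations were treated up to $T_c$ in [PV15] and beyond $T_c$ in [PV16]. More layers were treated in [PV17], and van Meurs and Patrizi [MP] handled arbitrary collisions for $s=1/2$ and $\sigma=0$. These last two papers extend the construction of [PV16], which is the simplest proof of the theorem that I know of.

That proof uses a sum of layers and correctors. It needs a sharp expansion of $u$ at infinity, an exact corrector with decay estimates, and bounds on the cross terms. The sum is shown to be a supersolution only while the layers stay an $\varepsilon$-dependent distance apart. One must therefore control a perturbed singular ODE near its collision time, stop, and restart with two further asymmetric barriers.

### What is new

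The contribution of this paper is the proof, which needs none of those steps.

1. A minimum of single fronts has no cross terms, and the force is read off from the kernel (Lemma 1).
2. The fronts follow a globally Lipschitz ODE, independent of $\varepsilon$, and annihilate by crossing (Proposition 4).
3. An approximate corrector that is constant near infinity suffices. A short duality argument provides it (Lemma 2).
4. The same minimum argument gives (d) and (e) together, without compactness or sliding (Lemma 5).

Several ideas are borrowed. The corrector equation comes from [GM]. Approximate correctors are standard in homogenization; see [Mo] for a use in an Allen–Cahn problem. Lemma 2 uses a Perron–Frobenius argument. Lemma 5 combines the barrier of Fife and McLeod [FM] with a Doeblin-type bound on the kernel. For bistable equations, convergence as in (e) is usually proved by Chen's squeezing method [Ch].

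## 2. Preliminaries

Call $f(t,x)$ *regular* if $f,f_t,f_x,f_{xx}$ are bounded and continuous. A bounded continuous $F$ is a (viscosity) *supersolution* if $P\varphi(t,x)\ge0$ whenever $\varphi\le F$ is regular and equals $F$ at the interior point $(t,x)$. Subsolutions are defined symmetrically.

We quote only two background facts.

* The layer $u$ exists, is unique, and is $C^2$ with bounded derivatives [CS, PSV].
* The Cauchy problem has a unique bounded continuous viscosity solution, and comparison holds: a subsolution that starts below a supersolution stays below it [JK, Theorem 3.1]. See [BI] for the equivalence of the usual definitions.

We also use the rough tail bounds
$$u'(\xi)\le C(1+|\xi|)^{-1-2s},\qquad cR^{-2s}\le u(-R)\le CR^{-2s}\quad(R\ge1). \tag{2}$$
They are known from [CS], and we prove them in the appendix.

Choose $q_0>0$ so that $W''\ge\mu$ within distance $2q_0$ of $\mathbb Z$. Since $u'$ has a positive minimum on $\{q_0\le u\le1-q_0\}$, there is $M>0$ with
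$$W''(u(\xi)+q)\ge\mu\,(1-Mu'(\xi))\qquad(\xi\in\mathbb R,\ |q|\le q_0). \tag{3}$$

**Reflection.** The function $1-v(t,-x)$ solves the equation with potential $W(1-\cdot)$ and stress $-\sigma(t,-x)$. The corresponding layer is $1-u(-\xi)$. For $N=3$ this reflection preserves the form of the initial datum, and replaces $x_i$ by $-x_{4-i}$ and $x_*$ by $-x_*$. Lower bounds for $N=3$ therefore follow from upper bounds.

The proof rests on the following observation.

**Lemma 1.** *Let $\varphi$ and $f$ be regular and equal at $(t,x)$. Let $F$ be bounded and continuous, with $\varphi\le F$ everywhere and $F\le f$ near $(t,x)$. Then*
$$P\varphi(t,x)\ge Pf(t,x)+\int(f-F)(t,y)\,J(x-y)\,dy .$$

*Proof.* The function $f-\varphi$ has a local minimum, equal to $0$, at $(t,x)$. Hence $\varphi_t=f_t$ there, and
$$P\varphi-Pf=\mathcal I(f-\varphi)=\int(f-\varphi)(t,y)J(x-y)\,dy .$$
Now use $\varphi\le F$. The integrals converge because $0\le f-F\le f-\varphi=O(|y-x|^2)$ near $x$. ∎

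## 3. A single front

Write $V=W''(u)$ and $L=-\mathcal I+V$.

**Lemma 2.** *There are functions $\psi\in\mathbb R+C_c^\infty(\mathbb R)$ for which $\|u'+L\psi-1/\gamma\|_\infty$ is arbitrarily small.*

*Proof.* Write $\psi=1/(\gamma\beta)+\phi$. We must approximate
$$g=\frac1\gamma-u'-\frac V{\gamma\beta}\in C_0(\mathbb R)$$
uniformly by functions $L\phi$ with $\phi\in C_c^\infty$. We have $\int gu'=0$, because $\int u'=1$ and $\int Vu'=W'(1)-W'(0)=0$. By the Hahn–Banach and Riesz theorems, it suffices to show that every finite signed measure $h$ with $Lh=0$ in distributions is a multiple of $p:=u'$. Note that $Lp=0$, by differentiating the equation for $u$.

Such an $h$ lies in $H^{-1}$ and satisfies $h=(1-\mathcal I)^{-1}((1-V)h)$. Multiplication by the bounded Lipschitz function $V$ preserves $H^\tau$ for $|\tau|\le1$. The Fourier multiplier $(1-\mathcal I)^{-1}$ maps $H^\tau$ to $H^{\tau+2s}$. After finitely many steps we get $h\in H^{2s}$. In particular $p\in H^{2s}$. Subtracting a multiple of $p$, we may assume $\int hp=0$.

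Let $A=\{h>0\}$. On $H^{2s}$ the truncated integrals defining $\mathcal I$ converge in $L^2$, by Plancherel's theorem. Therefore
$$0=\int_A(p\,\mathcal Ih-h\,\mathcal Ip)=\lim_{\rho\downarrow0}\int_A\int_{|y-x|>\rho}\big(p(x)h(y)-h(x)p(y)\big)J(x-y)\,dy\,dx .$$
The part with $y\in A$ vanishes by antisymmetry. For $y\notin A$ the integrand is strictly negative. So $A$ or its complement is null, and $h$ has one sign. Since $\int hp=0$, we conclude that $h=0$. ∎

Let $\chi(x)=x^2/(1+x^2)$. From now on, $O(\cdot)$ refers to $\varepsilon\to0$ with all other parameters fixed, and is uniform in $(t,x)$.

**Lemma 3.** *Let $a\in C^\infty([0,T])$, $\zeta=\pm1$ and $\delta>0$, and put $\xi=\zeta(x-a(t))/\varepsilon$. For small $\varepsilon$ there is a regular function $f$ on $[0,T]\times\mathbb R$ with*
$$f=u(\xi)+\varepsilon^s\chi(x-a)+O(\varepsilon^{2s}), \tag{4}$$
$$Pf\ge-\zeta\dot a/\gamma-\sigma+\mu\varepsilon^{-s}\chi(x-a)-\delta . \tag{5}$$

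*Proof.* Put $c(t)=-\zeta\dot a(t)$. By Lemma 2, choose $\psi$ with $\|c\|_\infty\|u'+L\psi-1/\gamma\|_\infty\le\delta/2$. Let
$$f^0=u(\xi)+\varepsilon^{2s}c\,\psi(\xi),\qquad f=f^0+\varepsilon^s\chi(x-a).$$
Since $\varepsilon\xi_t=c$ and $\mathcal Iu=W'(u)$, Taylor's formula gives
$$Pf^0=c\,(u'+L\psi)(\xi)-\sigma+O(\varepsilon^{2s})\ge c/\gamma-\sigma-\delta/2+O(\varepsilon^{2s}).$$
By (3),
$$Pf-Pf^0=\varepsilon^{-2s}\big(W'(f)-W'(f^0)\big)+O(\varepsilon^s)\ge\mu\varepsilon^{-s}\chi(x-a)\,(1-Mu'(\xi))+O(\varepsilon^s).$$
Finally, $\chi(x-a)\le\varepsilon|\xi|$, so $\varepsilon^{-s}\chi(x-a)u'(\xi)=O(\varepsilon^{1-s})$ by (2). ∎

## 4. A barrier that passes through the collision

When $N=2$, we place a fictitious third particle at $+\infty$, and every term involving it is zero.

Fix $r>0$ and truncate the force at distance $r$:
$$k(\ell)=\int_{\max(\ell,r)}^\infty J=\frac1{2s}\max(\ell,r)^{-2s}\qquad(\ell\in\mathbb R).$$
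For $a\in\mathbb R^N$ define
$$
\begin{aligned}
G_1(a)&=k(a_2-a_1)-k(a_3-a_1),\\
G_2(a)&=k(a_2-a_1)-k(a_3-a_2),\\
G_3(a)&=-\big(k(a_3-a_2)-k(a_3-a_1)\big)_+ .
\end{aligned}
$$
These functions are globally Lipschitz and satisfy $|G_i|\le k(r)$. So the system
$$\zeta_i\dot X_i=\gamma\big(G_i(X)-\sigma(t,X_i)\big),\qquad X_i(0)=x_i^0\qquad(1\le i\le N) \tag{6}$$
has a unique global solution. It coincides with the solution of (1) as long as all gaps are at least $r$.

The $G_i$ have a geometric meaning. Let $S_i=\{y:\zeta_i(y-a_i)>0\}$ and $E=S_1\cap(S_2\cup S_3)$. If $a_3>\max(a_1,a_2)$, then, *whatever the order of $a_1$ and $a_2$*,
$$G_i(a)=\int_{|y|>r}(\mathbf 1_{S_i}-\mathbf 1_E)(a_i+y)\,J(y)\,dy . \tag{7}$$
Indeed, for $i=1,2,3$ the function $\mathbf 1_{S_i}-\mathbf 1_E$ equals, almost everywhere,
$$\mathbf 1_{(\max(a_1,a_2),\,a_3)},\qquad \mathbf 1_{(-\infty,\,\min(a_1,a_2))}-\mathbf 1_{(a_3,\infty)},\qquad-\mathbf 1_{\{a_1<y<a_2\}} .$$

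**Proposition 4.** *Suppose that $X_3-\max(X_1,X_2)>4r$ on $[0,T]$. Let $\eta>0$ and*
$$U_i(x)=u\Big(\frac{\zeta_i(x-X_i(T))+\eta}\varepsilon\Big).$$
*Then, for all small $\varepsilon$,*
$$v_\varepsilon(T,\cdot)\le\min\{U_1,\max(U_2,U_3)\}+\eta .$$

*Proof.* **Step 1: the paths.** For small $\delta>0$, solve (6) with $\sigma+3\delta$ in place of $\sigma$ and with initial values $x_i^0-\zeta_i\delta$. Approximate the solution in $C^1$ by smooth paths $a_i$. By continuous dependence, we can fix $\delta$ and $a$ so that, on $[0,T]$,
$$-\zeta_i\dot a_i/\gamma-\sigma(t,a_i)+G_i(a)\ge2\delta, \tag{8}$$
and
$$|a_i-X_i|<\eta,\qquad a_3-\max(a_1,a_2)>4r,\qquad d_i:=\zeta_i(x_i^0-a_i(0))>0 .$$
Let $f_i$ and $\xi_i$ be given by Lemma 3 for $a_i,\zeta_i,\delta$.

**Step 2: the barrier.** If $N=2$, put $F=\min(f_1,f_2)$. If $N=3$, put $m=(a_2+a_3)/2$ and
$$F=\min(f_1,f_{23}),\qquad f_{23}=\begin{cases}f_2,&x<m-2r,\\ \min(f_2,f_3),&|x-m|\le2r,\\ f_3,&x>m+2r.\end{cases}$$
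The strip $|x-m|\le2r$ lies strictly between $a_2$ and $a_3$. On it, (2) and (4) give
$$f_2-f_3=\varepsilon^s\big(\chi(x-a_2)-\chi(x-a_3)\big)+O(\varepsilon^{2s}).$$
Since $\chi$ is strictly increasing in $|x|$, for small $\varepsilon$ we have $f_{23}=f_2$ on $x\le m-r$ and $f_{23}=f_3$ on $x\ge m+r$. By definition, $f_{23}\le f_2$ on $x\le m+2r$ and $f_{23}\le f_3$ on $x\ge m-2r$.

Thus, for either value of $N$, the function $F$ is continuous and has the following property.

$(\ast)$ *For each $(t,x)$ there is $i$ such that $F(t,x)=f_i(t,x)$ and $F\le f_i$ in a neighbourhood of $\{t\}\times[x-r,x+r]$.*

Moreover, as $\varepsilon\to0$, we have $f_i\to\mathbf 1_{S_i}$ and $F\to\mathbf 1_E$ locally uniformly off the curves $x=a_j(t)$.

**Step 3: $F$ is a supersolution.** By $(\ast)$ and Lemma 1, it suffices to show that, for small $\varepsilon$ and all $i,t,x$,
$$Pf_i+\Gamma_i\ge0,\qquad\text{where }\ \Gamma_i(t,x)=\int_{|y|>r}(f_i-F)(t,x+y)J(y)\,dy .$$
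Suppose this fails for some $i$ at points $(t_n,x_n)$, with $\varepsilon_n\to0$ and $t_n\to t$. The $\Gamma_i$ are uniformly bounded, so (5) forces $\chi(x_n-a_i(t_n))=O(\varepsilon_n^s)$. Hence $x_n\to a_i(t)$. By dominated convergence and (7), $\Gamma_i(t_n,x_n)\to G_i(a(t))$. Now (5) and (8) give
$$\liminf_n\,(Pf_i+\Gamma_i)(t_n,x_n)\ge\delta,$$
a contradiction.

**Step 4: the initial datum.** Let $t=0$ and $u_i^0=u(\zeta_i(x-x_i^0)/\varepsilon)=u(\xi_i-d_i/\varepsilon)$. Wherever $f_i$ enters the definition of $F$, we have
$$v_\varepsilon(0,\cdot)\le u_i^0+O(\varepsilon^{2s}). \tag{9}$$
For $N=2$ this follows from $u\le1$. For $N=3$ we also use the following consequences of (2), for $i=1,2,3$ respectively:

* $\min(u_2^0,u_3^0)=O(\varepsilon^{2s})$ on $\mathbb R$;
* $u_3^0=O(\varepsilon^{2s})$ on $x\le m+2r$;
* $u_2^0=O(\varepsilon^{2s})$ on $x\ge m-2r$.

On the other hand,
$$f_i-u_i^0=\big[u(\xi_i)-u(\xi_i-d_i/\varepsilon)\big]+\varepsilon^s\chi(x-a_i)+O(\varepsilon^{2s}),$$
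and the first two terms are nonnegative. If $|x-a_i|\ge\varepsilon^{s/4}$, the second is at least $\varepsilon^{3s/2}/2$. Otherwise the first is at least $c\varepsilon^{2s-s^2/2}-O(\varepsilon^{2s})$, by (2). Both bounds dominate the error in (9), so $v_\varepsilon(0,\cdot)\le F(0,\cdot)$.

By comparison, $v_\varepsilon\le F\le\min\{f_1,\max(f_2,f_3)\}$ on $[0,T]\times\mathbb R$. Finally, $f_i(T,\cdot)\le U_i+\eta$ for small $\varepsilon$, by (4). ∎

## 5. Proof of (a) and (b)

We claim that for every $\rho>0$ there is $T$ with $|T-T_c|<\rho$ such that, for all small $\varepsilon$,
$$v_\varepsilon(T,x)\le\begin{cases}\rho,&N=2,\\ u\big((x-x_*+\rho)/\varepsilon\big)+\rho,&N=3.\end{cases} \tag{10}$$

**Case 1: $N=3$ and $x_2(T_c)=x_3(T_c)$.** This case includes the triple collision. Here $x_*=x_1(T_c)$. Take $T<T_c$ close to $T_c$, and take $r$ smaller than a quarter of every gap of (1) on $[0,T]$. Then $X_i=x_i$ on $[0,T]$. Proposition 4 gives $v_\varepsilon(T,\cdot)\le U_1+\eta$, which implies (10) for small $\eta$.

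**Case 2: all other collisions.** Now $x_1(T_c)=x_2(T_c)$, and $x_3-x_2\ge2D$ on $[0,T_c]$ for some $D>0$. If $N=3$, then $x_*=x_3(T_c)$.

For small $r$, let $t_r$ be the first time at which $x_2-x_1=r$, and put
$$T=t_r+\frac{2r}{\gamma k(r)} .$$
Then $X_i=x_i$ on $[0,t_r]$. As $r\to0$ we have $k(r)\to\infty$, and both $t_r$ and $T$ tend to $T_c$.

For small $r$ we have $|\dot X_i|\le2\gamma k(r)$, so each $X_i$ moves by at most $4r$ during $[t_r,T]$. Hence $X_3-\max(X_1,X_2)\ge D>4r$ on $[0,T]$, and Proposition 4 applies. If $N=3$, we also get $X_3(T)\to x_*$ as $r\to0$.

Let $\theta=X_2-X_1$. For small $r$, whenever $\theta\le r$ we have
$$\dot\theta\le-2\gamma\Big(k(r)-\frac{D^{-2s}}{2s}-\|\sigma\|_\infty\Big)\le-\gamma k(r).$$
Since $\theta(t_r)=r$, it follows that $\theta(T)\le-r$. The first two fronts have crossed.

Take $\eta=r/4$. The arguments of $u$ in $U_1$ and $U_2$ add up to $(\theta(T)+2\eta)/\varepsilon\le-r/(2\varepsilon)$. Therefore
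$$v_\varepsilon(T,\cdot)\le\min(U_1,U_2)+U_3+\eta\le u\Big(-\frac r{4\varepsilon}\Big)+U_3+\frac r4 .$$
Choosing first $r$ and then $\varepsilon$ small gives (10).

Now apply (10), and its reflection when $N=3$, with $\rho=1/n$. The resulting bounds hold for $\varepsilon<\varepsilon_n$, where we may take $\varepsilon_n\downarrow0$. For $\varepsilon_{n+1}\le\varepsilon<\varepsilon_n$, set $\varrho_\varepsilon=1/n$ and let $T^\pm_\varepsilon$ be the corresponding times. This proves (a) and (b). ∎

## 6. Proof of (c), (d) and (e)

From now on $\sigma\equiv0$.

**Proof of (c).** We have
$$v_\varepsilon(0,\cdot)\ge u\big((x_2^0-x_1^0)/(2\varepsilon)\big)-1=-o(1).$$
After enlarging $\varrho_\varepsilon=o(1)$, we may assume $v_\varepsilon(0,\cdot)\ge-\varrho_\varepsilon\ge-q_0$. Since $W'(0)=0$ and $W''\ge\mu$ on $[-q_0,q_0]$, the constant $-\varrho_\varepsilon$ is a subsolution. With (a), this gives $|v_\varepsilon(T_\varepsilon^+,\cdot)|\le\varrho_\varepsilon$. For the same reason, $q^+$ is a supersolution and $-q^+$ is a subsolution for $t\ge T_\varepsilon^+$. Comparison gives (c). ∎

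For (d) and (e), put $w(t,x)=v_\varepsilon(\varepsilon^{1+2s}t,\varepsilon x)$. This function solves the equation with $\varepsilon=1$, and $P$ now denotes that operator. By (2) and the inequality $|x-y|\le(1+|x|)(1+|y|)$, there is $\kappa>0$ with
$$J(x-y)\ge\kappa\,u'(x)u'(y). \tag{11}$$

**Lemma 5.** *Suppose $w(t_0,\cdot)\le u(\cdot-a_0)+\varrho$, where $0<\varrho\le q_0$. Let $q(t)=\varrho e^{-\mu(t-t_0)}$. Then there is $a\in C^1([t_0,\infty))$ with $a(t_0)=a_0$ such that*
$$w\le f:=u(x-a(t))+q(t),\qquad\frac d{dt}(a-Mq)=\kappa\int(f-w)(t,y)\,u'(y-a)\,dy\ge0 .$$

*Proof.* Let $a$ solve
$$\dot a=-M\mu q+\kappa\int\big(u(y-a)+q-w(t,y)\big)_+u'(y-a)\,dy,\qquad a(t_0)=a_0 .$$
The right side is bounded and continuous in $(t,a)$, so Peano's theorem gives a global solution. By (3) and (11),
$$
\begin{aligned}
Pf&=-\dot a\,u'-\mu q+W'(u+q)-W'(u)\\
&\ge-(\dot a+M\mu q)\,u'\ \ge\ -\int(f-w)_+(t,y)J(x-y)\,dy ,
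\end{aligned}
$$
where $u$ and $u'$ are evaluated at $x-a$.

We check that $F=\min(f,w)$ is a supersolution. Let $\varphi$ touch $F$ from below. If $F=w$ at the contact point, then $\varphi$ touches $w$ from below, so $P\varphi\ge0$. If $F=f$ there, then $P\varphi\ge0$ by Lemma 1, because $f-F=(f-w)_+$.

Since $F=w$ at time $t_0$, comparison gives $w\le F\le f$. The positive part in the equation for $a$ can therefore be dropped. ∎

**Proof of (d) and (e).** Apply Lemma 5 and its reflection to the two bounds in (b). Writing $q^\pm$ in the rescaled time, we obtain functions $a$ and $b$ with
$$u(x-b)-q^-\le w\le u(x-a)+q^+ . \tag{12}$$
Each inequality holds from its own starting time, at which $a=y_\varepsilon/\varepsilon$ and $b=z_\varepsilon/\varepsilon$ respectively. The function $a-Mq^+$ is nondecreasing and $b+Mq^-$ is nonincreasing. Hence
$$a\ge y_\varepsilon/\varepsilon-M(\varrho_\varepsilon-q^+),\qquad b\le z_\varepsilon/\varepsilon+M(\varrho_\varepsilon-q^-). \tag{13}$$
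This proves (d) for any $K_\varepsilon\ge M\varepsilon$. We take $K_\varepsilon=2M\varepsilon$.

By the same monotonicity, $a$ and $b$ have limits $a_\infty>-\infty$ and $b_\infty<+\infty$. By (12), $a_\infty\le b_\infty$, so both limits are finite. Adding the differential identity of Lemma 5 and its reflection gives
$$\frac d{dt}\big(a-b-Mq^+-Mq^-\big)\ge\kappa\int\big(u(y-a)-u(y-b)\big)\min\{u'(y-a),u'(y-b)\}\,dy .$$
If $a_\infty<b_\infty$, the right side tends to a positive number. This is impossible, because the differentiated function is bounded.

So $a_\infty=b_\infty$, and (12) shows that $w(t,\cdot)\to u(\cdot-a_\infty)$ uniformly. By (13), $x_\varepsilon=\varepsilon a_\infty$ lies in the stated open interval. ∎

## Appendix: proof of (2)

*Upper bounds.* Let $\phi_1(x)=(1+x^2)^{-(1+2s)/2}$. Then $\mathcal I\phi_1\le C\phi_1$. Indeed, for $|x|\ge1$ the region $|y-x|\le|x|/2$ contributes $O(|x|^{-1-4s})$ by Taylor's formula, and the rest contributes at most $J(x/2)\int\phi_1$. So $\phi=\phi_1(\cdot/\lambda)$ satisfies $\mathcal I\phi\le\mu\phi$ for large $\lambda$.

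For $0<h\le1$, the function $p=(u(\cdot+h)-u)/h$ vanishes at infinity. It satisfies $\mathcal Ip\ge\mu p$ outside a compact interval that does not depend on $h$. Choose $B$ with $B\phi\ge\|u'\|_\infty$ on this interval. At a positive maximum of $p-B\phi$ we would have
$$0\ge\mathcal I(p-B\phi)\ge\mu(p-B\phi)>0.$$
Hence $p\le B\phi$. Letting $h\to0$ bounds $u'$, and integrating bounds $u(-R)$.

*Lower bound.* Take $0\le\omega\in C_c^\infty((-2,-1))$ with $\int\omega=1$. Since $W'(u)\le Cu$,
$$CR^{2s}u(-R)\ge R^{2s}\!\int W'(u(Rx))\,\omega(x)\,dx=\int u(Rx)\,\mathcal I\omega(x)\,dx .$$
As $R\to\infty$, the right side tends to $\int_0^\infty\mathcal I\omega>0$. ∎
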